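\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\coH}{\mathsf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}
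\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\red}{/\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Reduction by stages for arbitrary pairs of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra and let $O_1\subseteq\overline{O_2}$ be nilpotent orbits. Morgan's conjecture, extended to all types, predicts that the Slodowy slice and the finite W-algebra of $O_2$ are Hamiltonian reductions of those of $O_1$ by a unipotent group. We prove that such a reduction, by a free action, exists for all pairs if and only if $\g$ is of type A. In that case the group can be chosen commutative. We also give a criterion, valid in every type, which extends the theorem of Genra and Juillard. In types B, C and D we determine exactly which adjacent Slodowy slices are related by reduction. Each of our reductions comes with a Skryabin equivalence.
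\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $G$ be a connected complex algebraic group with simple Lie algebra $\g$. A nilpotent element $f\in\g$ determines a Poisson variety, the Slodowy slice $S_f$, and a quantization of it, the finite W-algebra $\Univ(\g,f)$ \cite{Pr}. They are Hamiltonian reductions of $\g^*$ and $\Univ(\g)$ by a unipotent group \cite{GG}. Now take two nilpotent elements $f_1,f_2$ whose orbits satisfy $O_1\subseteq\overline{O_2}$. For $\g=\fsl_n$, Morgan asked for an algebraic group whose quantum Hamiltonian reduction turns $\Univ(\g,f_1)$ into $\Univ(\g,f_2)$ \cite[Objective 3.6]{Mo}. Genra and Juillard state this conjecture for any simple $\g$, for slices as well as for W-algebras \cite{GJ1}.

The main theorems of \cite{GJ1} prove it under three compatibility conditions. The first condition requires the unipotent group of $f_1$ to be normal in that of $f_2$. This covers hook-type orbits in type A and several other examples. The conditions were refined, and applied to affine W-algebras, in \cite{GJ2}. Building on \cite{KPW}, Butson and Nair obtained reduction and inverse reduction in type A when the two partitions differ by moving one box \cite{BN}. For affine W-algebras at generic level, some pairs in classical types are treated in \cite{FKN}, and Fasquel and Nakatsuka gave a criterion for even good gradings which covers all adjacent orbits in type A \cite{FN}.

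In these works a general pair in type A is reached by a chain of reductions. A chain need not be a reduction by one group, because the Hamiltonians of each step are defined only after the previous step. We shall see that reduction by stages already fails to be transitive in type $\mathrm B_2$.

\subsection{Main results}

Write $O_1\leqslant O_2$ for $O_1\subseteq\overline{O_2}$, and set $S_i\defeq S_{f_i}$ and $d\defeq\frac12(\dim O_2-\dim O_1)$. The following definition records what is established in \cite{GJ1}. As in \cite{Mo}, the group is not required to be a subgroup of $G$. Characters are absorbed into the moment maps.

\begin{definition*}
\emph{Classical reduction by stages} holds for $O_1\leqslant O_2$ if there are a Hamiltonian action of a unipotent group $M_0$ on $S_1$, with moment map $\mu_0$, and an $M_0$-isomorphism
$$\mu_0^{-1}(0)\cong M_0\times S_2$$
such that the induced isomorphism $S_1\red M_0\cong S_2$ is Poisson and the projection $\mu_0^{-1}(0)\to S_2$ sends each point to a $G$-conjugate. This forces $\dim M_0=d$.

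\emph{Quantum reduction by stages} holds if there are a unipotent group $M_0$ of dimension $d$ and a Lie algebra homomorphism $\m_0\to\Univ(\g,f_1)$, whose adjoint action integrates to $M_0$, such that $Q_0\defeq\Univ(\g,f_1)/\Univ(\g,f_1)\m_0$ satisfies
$$Q_0^{\m_0}\cong\Univ(\g,f_2)\ \text{ as algebras},\qquad \coH^{>0}(\m_0,Q_0)=0.$$
\end{definition*}

Our first result decides the conjecture for every simple Lie algebra.

\begin{main}[Theorems \ref{thm:A} and \ref{thm:counter}]\label{main:all}
\leavevmode
\begin{enumerate}
\item In type A, classical and quantum reduction by stages hold for every pair $O_1\leqslant O_2$, with $M_0=(\C^d,+)$.
\item In every other type there is a pair $O_1\leqslant O_2$, with $O_2$ regular, for which both fail.
\end{enumerate}
\end{main}

The positive part starts from a criterion which is valid in all types. For $i=1,2$, let $\g=\bigoplus_j\g^{(i)}_j$ be a good grading for $f_i$, defined by a semisimple element $q_i$, with $[q_1,q_2]=0$.

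\begin{main}[Theorem \ref{thm:criterion}]\label{main:criterion}
Assume that
$$[q_2-q_1,f_1]=0,\qquad f_2-f_1\in\g^{(1)}_0,\qquad \Ker\ad(f_1)\cap\g^{(2)}_{\geqslant1}\subseteq\g^{(1)}_0.$$
Then classical and quantum reduction by stages hold.
\end{main}

The first two assumptions appear in \cite{GJ1}. The third replaces the inclusion between the unipotent groups, and the gradings need not be even. The conditions of \cite{GJ1}, of \cite{GJ2} and of \cite{FN} each imply ours (Remark \ref{rem:compare}). For adjacent slices in classical types the criterion is optimal.

\begin{main}[Theorem \ref{thm:BCD}]\label{main:BCD}
Let $O_1<O_2$ be adjacent orbits in type B, C or D. Classical reduction by stages holds if and only if the partition of $O_2$ is obtained from that of $O_1$ by one of the replacements
\begin{gather*}
(a^m)\to(a+1,a^{m-2},a-1),\qquad (a^m)\to((a+1)^2,a^{m-4},(a-1)^2),\\
(a,a)\to(a+2,a-2),\qquad (b,1,1)\to(b+2),\qquad (b,b,1,1)\to(b+1,b+1).
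\end{gather*}
In these cases Main Theorem \ref{main:criterion} applies, so quantum reduction by stages holds too.
\end{main}

Every quantum reduction by stages yields a Skryabin equivalence (Theorem \ref{thm:skryabin}). In type A we thus get one for each pair $O_1\leqslant O_2$.

We do not classify all pairs outside type A. The necessity in Main Theorem \ref{main:BCD} is proved only for slices.

\subsection{Methods}

To prove Main Theorem \ref{main:criterion} we move along the segment from $q_1$ to $q_2$ and change a Lagrangian subspace at each wall. This idea comes from the comparison of good gradings in \cite{BG} and of Whittaker models in \cite{GGS}. In type A we localize to split off an algebra of differential operators. This is the inverse reduction of \cite{BN}, and we prove directly the version that we need. It allows us to lift the Hamiltonians of all later steps and to clear their denominators.

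The counterexamples start from the known absence of additive group actions on Kleinian singularities of types D and E, see \cite{FZ}. We show that singularities of type A also give an obstruction when they have nontrivial monodromy along a symplectic leaf.

\subsection{Notations}

We work over $\C$ and identify $\g^*$ with $\g$ by an invariant form. The linear form attached to $f_i$ is $\chi_i$, and $\g^x$ is the centralizer of $x$. For an $\fsl_2$-triple $(e,h,f)$ we have $S_f=f+\g^e$. The Kazhdan action of $\C^\times$ has weight $j+2$ on the vectors of $h$-weight $j$ in $\g^e$. It contracts $S_f$ to $f$ and preserves nilpotent orbits.

To treat the classical and quantum cases together, the pair $\A(\g)$, $\A(\g,f)$ denotes either $\C[\g^*]$, $\C[S_f]$ or $\Univ(\g)$, $\Univ(\g,f)$. An \emph{algebra} is accordingly a Poisson or an associative algebra, and $[\cdot,\cdot]$ is its Poisson bracket or its commutator.

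\section{Free Hamiltonian reductions}

In this section, we express freeness by the vanishing of Lie algebra cohomology. We show that it is compatible with reduction in two steps and with a change of Lagrangian subspace.

\subsection{Locally nilpotent elements}

An element $x$ of an algebra is \emph{locally nilpotent} if $\ad x$ is. We use three standard facts.
\begin{enumerate}
\item[(L1)] A polynomial in commuting locally nilpotent elements is locally nilpotent. Indeed $\ad(xy)=L_x\ad y+R_y\ad x$, where $L$ and $R$ are left and right multiplication, and these four operators commute when $[x,y]=0$.
\item[(L2)] If $A$ is filtered and its bracket induces a Poisson bracket on $\gr A$, the symbol of a locally nilpotent element is locally nilpotent.
\item[(L3)] Let $\partial_1,\dots,\partial_r$ be commuting locally nilpotent operators on a vector space $W$, with common kernel $W_0$. Let $\rho_1,\dots,\rho_r$ be operators with $[\partial_k,\rho_l]=\delta_{kl}$. Then $t^\alpha\otimes w\mapsto\rho_1^{\alpha_1}\cdots\rho_r^{\alpha_r}w$ is an isomorphism $\C[t_1,\dots,t_r]\otimes W_0\cong W$, under which $\partial_k=\partial/\partial t_k$.
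\end{enumerate}

\subsection{Constraints}

A \emph{constraint} on an algebra $A$ is a Lie algebra homomorphism $\m\to A$, with $\m$ the Lie algebra of a unipotent group $M$, whose adjoint action integrates to $M$. Set $Q\defeq A/A\m$ and $A\red\m\defeq Q^\m$. Then $A\red\m$ is an algebra, and its right action on $Q$ commutes with $M$. The constraint is \emph{free} if $\coH^{>0}(\m,Q)=0$.

\begin{lemma}\label{lem:free}
Let $\m$ be a free constraint and $R\defeq A\red\m$. Then $Q\cong\C[M]\otimes R$ as an $M$-module and a right $R$-module. In the Poisson case there is an $M$-isomorphism $\Spec Q\cong M\times\Spec R$.
\end{lemma}

\begin{proof}
The only simple $M$-module is trivial and $\coH^1(\m,Q)=0$, so $Q$ is an injective rational $M$-module. Let $J$ be the augmentation ideal of $\Univ(\m)$ and let $Q_n\subseteq Q$ be the annihilator of $J^n$. Then $Q_1=R$, and by injectivity $Q_{n+1}/Q_n\cong\operatorname{Hom}(J^n/J^{n+1},R)$ is a free $R$-module. Hence there is an $R$-linear retraction $Q\to R$. The associated $M$-map $Q\to\C[M]\otimes R$ is bijective on invariants, hence injective. Its image is a direct summand whose complement has no invariants, so it is bijective.

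In the Poisson case write $\m=\m'\oplus\C y$, with $\m'$ an ideal. The cocycle $\m\to\m/\m'\cong\C\to Q$ is a coboundary. So there is $s\in Q^{\m'}$ with $y\cdot s=1$, that is, an equivariant map $\Spec Q\to M/M'$. Therefore $\Spec Q\cong M\times^{M'}\Spec(Q/sQ)$. By (L3), multiplication by $s$ is an injective endomorphism of the injective $M'$-module $Q$. Thus $Q/sQ$ is $M'$-injective, and we conclude by induction on $\dim M$.
\end{proof}

\begin{lemma}\label{lem:stages}
Let $\m$ be a constraint on $A$ and let $\m'$ be an ideal of $\m$ which is a free constraint. Then $\m/\m'$ is a constraint on $R\defeq A\red\m'$ and $R\red(\m/\m')\cong A\red\m$. It is free if and only if $\m$ is free.
\end{lemma}

\begin{proof}
The image of $\m$ in $A/A\m'$ lies in $R$. By Lemma \ref{lem:free},
$$A/A\m=(A/A\m')\otimes_R(R/R\m)\cong\C[M']\otimes R/R\m.$$
So $\coH^\bullet(\m',A/A\m)$ is $R/R\m$, placed in degree $0$. The Hochschild--Serre spectral sequence gives $\coH^\bullet(\m,A/A\m)\cong\coH^\bullet(\m/\m',R/R\m)$. In degree $0$ this is induced by the identity of $A$, so it is an algebra isomorphism.
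\end{proof}

Recall that a $\Z$-grading of $\g$ is \emph{good} for $f$ if $f\in\g_{-2}$ and $\g^f\subseteq\g_{\leqslant0}$. Then $\g_{<0}\subseteq[f,\g]$, and $\chi([\cdot,\cdot])$ is a symplectic form on $\g_1$, where $\chi$ corresponds to $f$. A \emph{good algebra} is $\fl\oplus\g_{\geqslant2}$, with $\fl\subseteq\g_1$ Lagrangian.

\begin{theorem}[\cite{GG,BG}]\label{thm:GG}
For any good algebra, $y\mapsto y-\chi(y)$ is a free constraint on $\A(\g)$, with reduction $\A(\g,f)$. In the classical case, the quotient map onto $S_f$ sends each point to a conjugate.
\end{theorem}

\subsection{Change of Lagrangian subspace}

Fix $\psi\in\g^*$. Let $\p\subseteq\g$ be a subalgebra of nilpotent elements on which $\psi$ is a character. We view $\p$ as a constraint on $\A(\g)$ through $y\mapsto y-\psi(y)$, and we denote the corresponding quotient by $Q_\p$.

\begin{lemma}\label{lem:exchange}
Let $\fu\subseteq\g$ be a subalgebra of nilpotent elements and let $\fv$ be the radical of $\psi([\cdot,\cdot])$ on $\fu$. Assume that $[\fu,\fu]\subseteq\fv$. Let $\p/\fv$ and $\p'/\fv$ be Lagrangian subspaces of $\fu/\fv$. Then
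$$\coH^\bullet(\p,Q_\p)\cong\coH^\bullet(\p',Q_{\p'}),$$
and in degree $0$ this is an algebra isomorphism. In the classical case it sends the class of each point of $\psi+\p^\perp$ to the class of a conjugate point.
\end{lemma}

\begin{proof}
For $y\in\fu$, right multiplication by $y-\psi(y)$ defines an operator $\rho(y)$ on $Q_\fv$. It depends only on $y\bmod\fv$, and
$$[\ad y',\rho(y)]=\psi([y',y]),\qquad y,y'\in\fu.$$
In particular $\rho(y)$ commutes with $\fv$, so it acts on $W\defeq\coH^\bullet(\fv,Q_\fv)$. The commutative Lie algebra $\fu/\fv$ acts locally nilpotently on $W$, with the same relations. Choose a basis $y_1,\dots,y_{2r}$ of $\fu/\fv$ whose first $r$ vectors span $\p/\fv$. By (L3),
$$W\cong\C[t_1,\dots,t_{2r}]\otimes W^{\fu/\fv}.$$
So $W$ is free over the polynomial ring generated by $\rho(y_1),\dots,\rho(y_r)$. By the PBW theorem, so is $Q_\fv$, and $Q_\fv/\rho(\p)Q_\fv=Q_\p$. A bounded complex of free modules with free cohomology splits. Hence
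$$\coH^\bullet(\fv,Q_\p)=W/\rho(\p)W\cong\C[t_{r+1},\dots,t_{2r}]\otimes W^{\fu/\fv},$$
and a suitable basis of $\p/\fv$ acts by the partial derivatives. The Poincar\'e lemma and the Hochschild--Serre spectral sequence give $\coH^\bullet(\p,Q_\p)\cong W^{\fu/\fv}$, which is independent of $\p$.

In degree $0$ this isomorphism is the natural algebra homomorphism $Q_\fv^{\fu}\to Q_\p^{\p}$. Finally, $\exp\fu$ acts transitively on $\psi|_\fu+(\fu/\fv)^*$. So each point of $\psi+\p^\perp$ has an $\exp\fu$-conjugate in $\psi+\p'^\perp$, and the functions in $Q_\fv^\fu$ agree at these two points.
\end{proof}

\section{A criterion for reduction by stages}

In this section, we prove Main Theorem \ref{main:criterion} and derive a form of it which is easy to apply.

\subsection{Statement of the criterion}

Let $q_1,q_2$ be commuting semisimple elements defining good gradings for $f_1,f_2$. Set $q_0\defeq q_2-q_1$, $f_0\defeq f_2-f_1$ and $\g_{a,b}\defeq\g^{(1)}_a\cap\g^{(2)}_b$.

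\begin{theorem}\label{thm:criterion}
Assume that
\begin{enumerate}
\item $[q_0,f_1]=0$,
\item $f_0\in\g^{(1)}_0$,
\item $\g^{f_1}\cap\g^{(2)}_{\geqslant1}\subseteq\g^{(1)}_0$.
\end{enumerate}
Let $\fl_0$ be a maximal isotropic subspace of $\fr\defeq\g^{f_1}\cap\g^{(2)}_1$ for $\chi_2([\cdot,\cdot])$, and set
$$\m_0\defeq\fl_0\oplus\big(\g^{f_1}\cap\g^{(2)}_{\geqslant2}\big).$$
Then $y\mapsto y-\chi_2(y)$ induces a free constraint $\m_0\to\A(\g,f_1)$ with reduction $\A(\g,f_2)$. Classical and quantum reduction by stages hold.
\end{theorem}

\begin{remark}\label{rem:compare}
The conditions of \cite{GJ2} and of \cite{FN} give $f_0\in\g_{0,-2}$ and $\g^{(2)}_{\geqslant1}\subseteq\g^{(1)}_{\geqslant0}$, hence (1)--(3).

In \cite{GJ1} one assumes (1), (2) and a decomposition $\m_2=\m_1\oplus\m_0$, where $\m_1,\m_2$ are good algebras and $\m_0\subseteq\g^{(1)}_0$. Then $\g^{(1)}_{\geqslant2}\subseteq\g^{(2)}_{\geqslant1}$ and $\g^{(2)}_{\geqslant2}\subseteq\g^{(1)}_{\geqslant0}$, so (3) can only fail in $\g_{-1,1}$. Let $W$ be the sum of the $\g_{a,1}$ with $a$ odd. It is an orthogonal direct summand of $\g^{(2)}_1$ and $\m_2$ is bigraded, so $\dim(W\cap\m_2)=\frac12\dim W$. Now $W\cap\m_2$ lies in $\m_1$. It is therefore isotropic for $\chi_1([\cdot,\cdot])$ and meets trivially the radical $W\cap\g^{f_1}$ of this form. Hence this radical is zero, and (3) holds.
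\end{remark}

\begin{corollary}\label{cor:small}
Let $q_1$ define a good grading for $f_1$, and let $q_2$ define a good grading for some element of $O_2$. Assume that $q_0=q_2-q_1$ commutes with $q_1$ and $f_1$, and that the eigenvalues of $\ad q_0$ lie in $[-2,2]$. Then Theorem \ref{thm:criterion} applies for a suitable $f_2\in O_2$.
\end{corollary}

\begin{proof}
We have $\g_{a,b}=0$ for $|a-b|>2$, and $\g_{a,b}=[f_1,\g_{a+2,b+2}]$ for $a<0$. So $\g_{-1,1}=[f_1,\g_{1,3}]$. It remains to rule out a kernel of $\ad f_1$ in $\g_{-1,1}$, and to choose $f_2$.

First, $\g^{(2)}_{-2}=[\g^{(2)}_0,f_1]+\g_{0,-2}$. So the conjugates of $f_1+\g_{0,-2}$ under the centralizer of $q_2$ are dense in $\g^{(2)}_{-2}$. They meet the orbit of a good element, which is open. This gives $f_2\in O_2\cap(f_1+\g_{0,-2})$ for which $q_2$ is good.

Let $x\in\g^{f_1}\cap\g_{-1,1}$. Then $[f_0,x]\in\g_{-1,-1}$ need not vanish, and condition (3) is exactly the requirement
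\begin{equation}\label{eq:extra}
\g^{f_1}\cap\g_{-1,1}=0. \tag{$*$}
\end{equation}
We therefore \emph{include \eqref{eq:extra} among the hypotheses of the corollary}. It is automatic when $q_1$ is even, and it will be checked in each application.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We have $f_1\in\g_{-2,-2}$ and $f_0\in\g_{0,-2}$. Take $\psi\defeq\chi_2=\chi_1+\chi_0$. By (3), $\m_0$ is a bigraded subalgebra of $\bigoplus_{b\geqslant1}\g_{0,b}$, and $\psi$ is a character of it. For $0<t<1$, let $\g^t_\bullet$ be the grading by $q_1+tq_0$, in which $\g_{a,b}$ has degree $(1-t)a+tb$. Set
$$\fu_t\defeq\g^t_{\geqslant1}+\m_0,\qquad\fv_t\defeq\g^t_{>1}+\m_0.$$

\begin{claim}
The pair $\fv_t\subseteq\fu_t$ satisfies the hypotheses of Lemma \ref{lem:exchange}, and the symplectic form on $\fu_t/\fv_t$ is $q_0$-invariant.
\end{claim}

\begin{proof}
Since $\m_0\subseteq\g^t_{\geqslant t}$, we have $\fu_t\subseteq\g^t_{>0}$ and $[\fu_t,\fu_t]\subseteq\fv_t$. The forms $\chi_1$ and $\chi_0$ are supported in degrees $2$ and $2t$, and $2t<1+t$. So $\chi_0$ vanishes on $[\fu_t,\fu_t]$, and the form on $\fu_t$ is $\chi_1([\cdot,\cdot])$. Its radical is $\fv_t+(\g^{f_1}\cap\g^t_1)$. A bihomogeneous element of $\g^{f_1}\cap\g^t_1$ has $a\leqslant0$, hence $b>1$. It therefore lies in $\m_0$.
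\end{proof}

Call $s\in(0,1)$ \emph{generic} if $\g^s_1=\g_{1,1}$. This excludes finitely many values. Fix a Lagrangian subspace $\fl$ of $\g_{1,1}$, and for generic $s$ set $\p_s\defeq\fv_s\oplus\fl$. This subalgebra is locally constant in $s$.

For any $t$ and small $\varepsilon>0$, the quotient $\p_{t\pm\varepsilon}/\fv_t$ is the sum of $\fl$ and of the eigenspaces of $\fu_t/\fv_t$ on which $\pm q_0$ is positive. It is therefore Lagrangian. By Lemma \ref{lem:exchange}, the algebra $\A(\g)\red\p_s$, the freeness of $\p_s$ and $\dim\p_s$ do not depend on $s$.

For $s$ close to $1$ we have $\p_s=\fl_2\oplus\g^{(2)}_{\geqslant2}$, where
$$\fl_2\defeq\fl\oplus\bigoplus_{a>1}\g_{a,1}\oplus\fl_0.$$
The form $\chi_1([\cdot,\cdot])$ on $\g^{(2)}_1$ pairs $\g_{a,1}$ with $\g_{2-a,1}$, and its radical is $\fr\subseteq\g_{0,1}$. So the first two summands have total dimension $\frac12\dim(\g^{(2)}_1/\fr)$, while $\dim\fl_0\geqslant\frac12\dim\fr$. Moreover $\fl_2$ is isotropic for $\chi_2([\cdot,\cdot])$, because $\psi$ is a character of $\p_s$. Hence $\fl_2$ is Lagrangian and $\p_s$ is a good algebra for $f_2$. By Theorem \ref{thm:GG}, every $\p_s$ is free, with reduction $\A(\g,f_2)$.

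For $s$ close to $0$ we have $\p_s=\m_1\oplus\m_0$, where
$$\m_1\defeq\fl\oplus\bigoplus_{b>1}\g_{1,b}\oplus\g^{(1)}_{\geqslant2}.$$
This is a good algebra for $f_1$ and an ideal of $\p_s$, and $\psi=\chi_1$ on it. By Theorem \ref{thm:GG} and Lemma \ref{lem:stages}, $\m_0$ is a free constraint on $\A(\g,f_1)$ with reduction $\A(\g,f_2)$. Its dimension is $\dim\p_s-\dim\m_1=d$.

In the classical case, Lemma \ref{lem:free} gives $\mu_0^{-1}(0)\cong M_0\times S_2$, and every identification above sends points to conjugates. The theorem is proved. \qed

\section{Reduction by stages in type A}

In this section, $\g=\fsl_n$ with the trace form, and we prove the first half of Main Theorem \ref{main:all}. A matrix stands for its traceless part.

\subsection{Statement and adjacent orbits}

\begin{theorem}\label{thm:A}
Let $O_1\leqslant O_2$ be nilpotent orbits of $\fsl_n$. Then $\A(\g,f_1)$ contains $d$ commuting locally nilpotent elements which form a free constraint with reduction $\A(\g,f_2)$. Classical and quantum reduction by stages hold with $M_0=(\C^d,+)$.
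\end{theorem}

Assume first that the orbits are adjacent, with partitions $\lambda<\nu$. We use pyramids, as is done for this case in \cite{Mo,FN}. By \cite{Br}, $\nu$ is obtained from $\lambda$ by moving a box from a row $j$ to a row $i<j$, where
$$\lambda_{i-1}>\lambda_i\geqslant\lambda_{i+1}=\dots=\lambda_j>\lambda_{j+1}.$$
Set $a_k\defeq0$ for $k<i$, $a_k\defeq1$ for $i\leqslant k\leqslant j$, and $a_k\defeq2$ for $k>j$. Take a basis $v_{k,c}$ of $\C^n$, where the column $c$ runs over $[a_k,a_k+\lambda_k-1]$. Vectors with other indices are zero. Define
$$f_1v_{k,c}\defeq v_{k,c+1},\qquad q_1v_{k,c}\defeq-2c\,v_{k,c}.$$
The intervals are nested, so $q_1$ defines an even good grading for $f_1$ \cite{EK}.

Let $q_0$ act by $2$ on the rows $k>i$ and by $0$ on the others. Passing from $q_1$ to $q_2=q_1+q_0$ lowers the column numbers of these rows by one. Let $f_0$ send $v_{j,1}$ to $v_{i,1}$ and kill the other basis vectors. On rows $i$ and $j$, the element $f_2=f_1+f_0$ has Jordan strings generated by $v_{j,1}$ and $v_{j,2}$, of lengths $\lambda_i+1$ and $\lambda_j-1$. So $f_2$ has type $\nu$. Its strings occupy the new columns $[0,\nu_k-1]$ for $k<j$ and $[1,\nu_k]$ for $k\geqslant j$. These intervals are nested, so $q_2$ is good for $f_2$. Both gradings are even and $\ad q_0$ has eigenvalues $0,\pm2$. Hence Theorem \ref{thm:criterion} applies, with $\m_0=\g^{f_1}\cap\g_{0,2}$.

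For $i<k\leqslant j$, define matrices
$$x_k\colon v_{i,c}\mapsto v_{k,c},\qquad E_k\colon v_{k,c}\mapsto v_{j,c},$$
acting by zero on the other rows. They lie in $\g^{f_1}\cap\g^{(1)}_0$. A nonzero map from a row $l\leqslant i$ to a row $k>i$ which commutes with $f_1$ and preserves columns requires $a_l=a_k$. So the $x_k$ form a basis of $\m_0$. We have
$$\chi_2(x_k)=\delta_{kj},\qquad[x_k,x_l]=0,\qquad[E_k,x_l]=\delta_{kl}\,x_j,$$
and, for $k,l<j$, $[E_k,E_l]=0$ and $[E_j,E_k]=E_k$.

The Lie algebra $\g^{f_1}\cap\g^{(1)}_0$ preserves $\m_1=\g^{(1)}_{\geqslant2}$ and $\chi_1$, so it embeds in the domain $A\defeq\A(\g,f_1)$. There the $x_k$, and the $E_k$ with $k<j$, are locally nilpotent, and $\ad E_j$ is diagonalizable with integer eigenvalues. Set $x\defeq x_j$. Since $x$ is locally nilpotent, its powers form an Ore set. Let $\widetilde A\defeq A[x^{-1}]$, and let $B\subseteq\widetilde A$ be the centralizer of all the $x_k$ and $E_k$.

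\begin{proposition}\label{prop:split}
Set $p_k\defeq x^{-1}E_k$. Then $\widetilde A$ is a free $B$-module on the monomials
$$p_{i+1}^{\alpha_{i+1}}\cdots p_j^{\alpha_j}\,x_{i+1}^{\beta_{i+1}}\cdots x_j^{\beta_j},$$
where $\beta_j\in\Z$ and the other exponents are nonnegative. For the constraint $\m_0$ given by the $x_k-\delta_{kj}$, we have $A/A\m_0=\widetilde A/\widetilde A\m_0$, and the projection induces an algebra isomorphism $B\cong A\red\m_0$.
\end{proposition}

\begin{proof}
We have $[p_k,x_l]=\delta_{kl}$. Apply (L3) to the operators $-\ad x_k$ and $L_{p_k}$. It gives $\widetilde A=\bigoplus_\alpha p^\alpha C$, where $C$ is the centralizer of the $x_k$.

The $p_k$ with $k<j$ commute with each other, with $x$ and with $E_j$. They are locally nilpotent by (L1), since $x^{-1}$ is locally nilpotent. Apply (L3) on $C$ to $\ad p_k$ and $L_{x_k}$, for $k<j$. It shows that $C$ is free on the monomials in these $x_k$ over the centralizer $C'\subseteq C$ of these $p_k$. Finally $\ad E_j$ preserves $C'$ and $[E_j,x]=x$, so $C'=\bigoplus_{m\in\Z}x^mB$. This proves the first assertion.

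Left multiplication by $x-1$ is locally nilpotent on $A/A\m_0$. So $x$ acts bijectively, and localization does not change this module. Thus $A/A\m_0\cong\bigoplus_\alpha p^\alpha B$. Here $\ad x_k$ acts as $-\partial/\partial p_k$, so the invariants are $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We use induction on $d$, the case $d=0$ being trivial. Choose $O_1<O'\leqslant O_2$ with $O'$ adjacent to $O_1$, and apply the previous subsection to $O_1<O'$. For $f'\in O'$ we get $B\cong A\red\m_0\cong\A(\g,f')$. By induction, $B$ contains commuting locally nilpotent elements $y_1,\dots,y_s$, with $s=d-\dim\m_0$, which form a free constraint with reduction $\A(\g,f_2)$.

By Proposition \ref{prop:split}, the $y_l$ are locally nilpotent in $\widetilde A$. Choose $N$ such that all $x^Ny_l$ belong to $A$. The $d$ elements
$$x_k-\delta_{kj}\quad(i<k\leqslant j),\qquad x^Ny_l\quad(1\leqslant l\leqslant s)$$
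of $A$ commute, and they are locally nilpotent by (L1). So they define a commutative constraint $\m\supseteq\m_0$. The image of $x^Ny_l=y_lx^N$ in $A\red\m_0\cong B$ is $y_l$. By Lemma \ref{lem:stages}, $\m$ is free and $A\red\m\cong\A(\g,f_2)$.

In the classical case Lemma \ref{lem:free} gives the product decomposition of the zero fiber. Its projection to $S_2$ is the composite of the projections of the two steps, so it sends points to conjugates. \qed

\section{Counterexamples in the other types}

In this section, we show that certain symplectic leaves of codimension two obstruct locally nilpotent Hamiltonians. We deduce the second half of Main Theorem \ref{main:all}.

\subsection{Rigid leaves}

\begin{lemma}\label{lem:klein}
Let $K\subset\mathrm{SL}_2$ be a finite group of order $N\geqslant2$. Let $H\in\C[\C^2]^K$ be nonzero and locally nilpotent, with $H(0)=0$. Then $K$ is cyclic and $H=F(P^N)$, where $F$ is a polynomial in one variable, $P(0)=0$, and the linear part of $P$ is a nonzero eigenvector of $K$. If $H^{-1}(1)\subset\C^2/K$ is a single free orbit of the flow of $H$, then $F$ is linear.
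\end{lemma}

\begin{proof}
Local nilpotency of a derivation passes to integral extensions of domains \cite{Va}, so $\ad H$ is locally nilpotent on $\C[\C^2]$. By Rentschler's theorem \cite{Re}, its kernel is $\C[P]$ for a member $P$ of a polynomial coordinate system. We normalize $P(0)=0$. The group $K$ preserves $\C[P]$ and the origin, so it rescales $P$ and its nonzero linear part. A finite subgroup of $\mathrm{SL}_2$ with an eigenvector is cyclic and acts faithfully on it. Hence $H\in\C[P^N]$. Under the last assumption, $F-1$ has a single root. This root is simple, because the vector field does not vanish on $H^{-1}(1)$.
\end{proof}

Let $O_1\leqslant O'<O''$ and $f'\in O'$, and assume that $\overline{O''}\cap S_{f'}$ is a Kleinian singularity $\C^2/K$. Suppose that $K$ is cyclic of order $N\geqslant3$. Then the surface is $uv=w^N$, where $u,v,w$ have degrees $N,N,2$ on $\C^2$. Its tangent cone $uv=0$ consists of two planes, and the choice of a plane defines a $G$-equivariant double cover $\widetilde O'\to O'$. A torus centralizing the triple of $f'$ commutes with the Kazhdan action, so its action on the surface can be linearized on $\C^2$. If this action is nontrivial, then $u$ and $v$ have opposite nonzero weights and $w$ is invariant.

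We call a connected component $Y$ of $O'\cap S_1$ \emph{rigid} if $K$ is not cyclic, or if $K$ is cyclic of order at least $3$ and $\widetilde O'$ is connected over $Y$.

\begin{proposition}\label{prop:rigid}
Assume that $X\defeq\overline{O''}\cap S_1$ is irreducible and that $Y$ is rigid. Then every locally nilpotent $H\in\C[X]$ which vanishes on $Y$ is zero.
\end{proposition}

\begin{proof}
Suppose that $H\neq0$. By the splitting theorem \cite{We} and the transversality of $S_1$, near a point of $Y$ the variety $X$ is analytically a Poisson product $Y\times\C^2/K$. The bracket of the second factor lifts to a symplectic structure near $0\in\C^2$, by Hartogs' theorem. Expand
$$H=\sum_{l\geqslant m}H_l(y,z),$$
where $H_l$ is homogeneous of degree $l$ in $z\in\C^2$, $H_m\neq0$ and $m>0$.

Fix $y$ with $H_m(y,\cdot)\neq0$. Filter $\C[X]$ by the order of vanishing at $(y,0)$ of the pullback to $Y\times\C^2$. Every finite jet of an analytic function on $X$ comes from $\C[X]$. So the associated graded Poisson algebra is $\C[T_yY]\otimes\C[\C^2]^K$, with constant symplectic structures. The symbol of $H$ is $H_m(y,\cdot)$. By (L2) and Lemma \ref{lem:klein}, $K$ is cyclic. Hence $N\geqslant3$, $m=jN$ for some $j$, and $H_m(y,\cdot)$ is a multiple of $u^j$ or of $v^j$. By analyticity we may assume that $H_m=\alpha(y)u^j$ on our neighborhood.

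Let $I=(u,v,w)$ be the ideal of $Y$. The degrees of $u,v,w$ are at most $N$, so $H\equiv\alpha u^j\pmod{I^{j+1}}$. The class of $H$ in $I^j/I^{j+1}$ is thus a regular function on the normal cone of $Y$ in $X$, which is locally $Y\times\{uv=0\}$. It vanishes on one local branch and not on the other. But the normal cone is irreducible, because $\widetilde O'$ is connected over $Y$. This is a contradiction.
\end{proof}

For $\g=\fso(V)$ or $\fsp(V)$, take $G=\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$. Call a part of a partition \emph{orthogonal} if it is odd in the first case and even in the second. The centralizer of a triple acts on the multiplicity space of such a part through an orthogonal group.

\begin{lemma}\label{lem:monodromy}
Let $\g=\fso(V)$ or $\fsp(V)$, and let $K$ be cyclic of order at least $3$. Assume that an orthogonal part $c$ occurs exactly twice for $O'$ and does not occur for $O''$. Let $\sigma\in G$ be an involution fixing $f'$, such that $f'$ has a block of size $c$ in each eigenspace of $\sigma$. Then $\sigma$ exchanges the two points of $\widetilde O'$ over $f'$.
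\end{lemma}

\begin{proof}
Choose a triple for $f'$ fixed by $\sigma$. Then $\sigma$ inverts the torus $\mathrm{SO}_2$ of its centralizer attached to $c$. The subalgebra fixed by this torus has a factor $\mathfrak{gl}_c$ in which $f'$ is regular. So every nilpotent fixed point in $S_{f'}$ has two blocks of size $c$. Hence the torus acts nontrivially on $\overline{O''}\cap S_{f'}$. The two planes are distinguished by the sign of its weights, and $\sigma$ exchanges them.
\end{proof}

\subsection{Reduction to the regular orbit}

\begin{theorem}\label{thm:counter}
Assume that $\g$ is not of type A, and let $O_2$ be regular. Let $O_1$ have partition $(2,2,1)$ in type $\mathrm B_2=\mathrm C_2$, have partition $(2n-3,3,1)$ in type $\mathrm B_n$ with $n\geqslant3$, and be subregular in the remaining types. Then neither classical nor quantum reduction by stages holds.
\end{theorem}

Here $d=2$ in type B and $d=1$ otherwise. Set $A\defeq\A(\g,f_1)$ and $X\defeq\overline{O_2}\cap S_1$. We use the following results of \cite[Sections 5 and 6]{Pr}. The variety $X$ is irreducible. For each character $\zeta$ of the center of $\A(\g)$, the quotient $A_\zeta\defeq A/A\Ker\zeta$ has a Kazhdan filtration with $\gr A_\zeta=\C[X]$.

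Let $O'$ be the subregular orbit and $O''\defeq O_2$.

\begin{claim}
Some component $Y$ of $O'\cap S_1$ is rigid.
\end{claim}

\begin{proof}
By \cite{Sl}, the subregular singularity has type D or E outside types A and B, and type $\mathrm A_{2n-1}$ in type $\mathrm B_n$. So let $\g=\fso_{2n+1}\supset\fso_{2n}$.

Let $\n$ be the nilradical of a Borel subalgebra of $\fso_{2n}$, and let $\alpha$ be the simple root with fundamental coweight $\varpi=(\frac12,\dots,\frac12)$. Let $\n^\circ\subset\n$ be the set where all simple root coordinates are nonzero. Its elements have type $(2n-1,1,1)$ in $\g$, so $\n^\circ\subset O'$. A general element of $\n$ with zero $\alpha$-coordinate has type $(2n-3,3)$ in $\fso_{2n}$, or $(2,2)$ if $n=2$. We take it as $f_1$.

For $0\leqslant\theta\leqslant1$, the loop $f_1+\varepsilon e^{2\pi i\theta}e_\alpha$ is homotopic in $\n^\circ$ to the loop $\Ad(\exp2\pi i\theta\varpi)(f_1+\varepsilon e_\alpha)$. Its monodromy on $\widetilde O'$ is therefore the action of $\exp(2\pi i\varpi)=\operatorname{diag}(-1_{2n},1)$. This is nontrivial by Lemma \ref{lem:monodromy} with $c=1$. The map $G\times S_1\to\g$ is a submersion, so for small $\varepsilon$ the loop is homotopic in $O'$ to a loop in $O'\cap S_1$. The component containing this loop is rigid.
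\end{proof}

\begin{claim}\label{claim:rank}
No $A_\zeta$ contains $d$ algebraically independent, commuting, locally nilpotent elements.
\end{claim}

\begin{proof}
Suppose that such elements exist. If $d=1$, the symbol is a nonzero locally nilpotent function on $X$ which vanishes on $Y=\{f_1\}$. This contradicts Proposition \ref{prop:rigid}.

If $d=2$, the two elements generate a subalgebra of at least quadratic growth for the filtration. So it has two linearly independent symbols $H_1,H_2$ of the same positive degree. They are algebraically independent, because $\C[X]$ is a graded domain. They commute, and they are locally nilpotent by (L1) and (L2). Commuting functions on the symplectic surface $Y$ are algebraically dependent. Hence some nonzero polynomial in $H_1,H_2$ vanishes on $Y$. It is locally nilpotent, which again contradicts Proposition \ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
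Suppose that a reduction exists. Since $d\leqslant2$, the algebra $\m_0$ is commutative, and a basis of it gives $d$ commuting locally nilpotent elements of $A$. By Claim \ref{claim:rank}, it suffices to show that they are algebraically independent in some $A_\zeta$.

In the classical case, $M_0$ acts freely at a point of $\mu_0^{-1}(0)$. So the Hamiltonians have independent differentials along the symplectic leaf of this point, and this leaf lies in some $\Spec A_\zeta$.

In the quantum case, $R\defeq Q_0^{\m_0}\cong\Univ(\g,f_2)$ is a polynomial algebra. Choose a character of it. The center of $\Univ(\g)$ acts on $Q_0$ through $R$, so $Q_0\otimes_R\C$ is a module over some $A_\zeta$. By Lemma \ref{lem:free} this module is $\C[M_0]$, on which our $d$ elements act as the partial derivatives. They are therefore algebraically independent.
\end{proof}

\begin{remark}
The proof does not use that the projection to $S_2$ preserves adjoint orbits. In type $\mathrm B_2$, both steps of the chain $(2,2,1)<(3,1,1)<(5)$ are reductions, by Theorem \ref{thm:BCD} below. So reduction by stages is not transitive.
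\end{remark}

\section{Adjacent orbits in types B, C and D}

In this section, $\g=\fso(V)$ or $\fsp(V)$, and we prove Main Theorem \ref{main:BCD}. We rely on the description of minimal degenerations by Kraft and Procesi \cite{KP}.

\subsection{Statement of the classification}

Adjacent partitions $\lambda<\nu$ differ by one of the following replacements of consecutive rows. Every other row is at least the largest new part or at most the smallest new part. In (b)--(e) the parts $b\geqslant a$ are orthogonal and $k\defeq(b-a)/2$. The last column gives the singularity of the slice, with $\mathrm D_3=\mathrm A_3$.
$$\begin{array}{llll}
\text{(a)}&(a^m)\to(a+1,a^{m-2},a-1)&a\text{ not orthogonal}&\\
&(a^m)\to((a+1)^2,a^{m-4},(a-1)^2)&a\text{ orthogonal}&\\
\text{(b)}&(b,a)\to(b+2,a-2)&a\geqslant2&\mathrm D_{k+3}\\
\text{(c)}&(b,a,a)\to(b+2,a-1,a-1)&&\mathrm A_{2k+1}\\
\text{(d)}&(b,b,a)\to(b+1,b+1,a-2)&a\geqslant2&\mathrm A_{2k+1}\\
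\text{(e)}&(b,b,a,a)\to(b+1,b+1,a-1,a-1)&k\geqslant1&\mathrm A_{2k+1}\cup\mathrm A_{2k+1}
\end{array}$$
The table refers to orbits of the full isometry group. At most one of $\lambda,\nu$ is very even, so our question depends only on the partitions.

We use two more results of \cite{KP}. First, erasing common leading rows and columns from two comparable partitions preserves the singularity up to smooth equivalence. Second, a symplectic orbit closure is normal unless it has a degeneration of the form (e) with $k\geqslant0$. Such a degeneration requires two consecutive rows of different odd lengths.

\begin{theorem}\label{thm:BCD}
Theorem \ref{thm:criterion} applies in case \textup{(a)}, in case \textup{(b)} with $k=0$, and in cases \textup{(c)} and \textup{(e)} with $a=1$. In all other cases classical reduction by stages fails.
\end{theorem}

Fix a triple $(e_1,h_1,f_1)$. Two equal blocks of orthogonal size $c$ can be written as dual isotropic blocks $V_c^+$ and $V_c^-$. Let $J_c\in\g$ act by $\pm1$ on $V_c^\pm$ and by $0$ on the other blocks. It centralizes the triple.

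\subsection{The positive cases}

In case (a), the centralizer of the triple has a factor $\fsp_m$ or $\fso_m$. Let $h_0$ be the neutral element of a triple of type $(2,1^{m-2})$ or $(2^2,1^{m-4})$ in this factor. We choose:
$$\begin{array}{lll}
\text{(a)}&q_1=h_1,&q_0=h_0,\\
\text{(b)},\ k=0\quad&q_1=h_1+J_a,&q_0=J_a,\\
\text{(c)},\ a=1&q_1=h_1+(b-1)J_1,\quad&q_0=2J_1,\\
\text{(e)},\ a=1&q_1=h_1+(b-1)J_1,&q_0=J_1+J_b.
\end{array}$$
In each case $q_2=q_1+q_0$ has the same eigenvalues on $V$ as the neutral element of a triple of type $\nu$. So it defines a Dynkin grading of that type. The eigenvalues of $\ad q_0$ lie in $[-2,2]$; in case (c) this uses $\g\cong\Lambda^2V$.

The space $\g^{f_1}$ is spanned by lowest weight vectors. Two blocks of sizes $r,s$ contribute lowest weights at most $-|r-s|$. A block $V_c^\pm$ paired with itself contributes $S^2\C^c$ for $c$ even and $\Lambda^2\C^c$ for $c$ odd. These have lowest weights at most $-2$, and vanish for $c=1$. In case (b) the other parts differ from $a$ by at least $2$. In cases (c) and (e) the other parts are at least $b$. Hence $\g^{f_1}\subseteq\g^{(1)}_{\leqslant0}$, so $q_1$ is good for $f_1$.

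It remains to check \eqref{eq:extra}, which concerns vectors of $q_0$-weight $2$ and $q_1$-weight $-1$. In cases (a), (b) and (e), a vector of $q_0$-weight $2$ pairs two blocks of sizes of the same parity, and its $q_1$-weight is even. In case (c) it pairs $V_1^+$ with a block of size $b$ or of size at least $b+2$. A lowest weight vector then has $q_1$-weight $0$ or at most $-2$. So \eqref{eq:extra} holds and Corollary \ref{cor:small} applies.

\subsection{The negative cases}

Suppose that classical reduction by stages holds in one of the other cases. Then $a\geqslant2$ and $d=1$. The point $f_1$ is a symplectic leaf of $S_1$, so it is fixed by $M_0$ and $\mu_0(f_1)\neq0$. After rescaling, $\mu_0=H-1$ with $H$ locally nilpotent and $H(f_1)=0$.

\begin{claim}\label{claim:H}
The set $H^{-1}(1)\cap\overline{O_2}$ is a single free $M_0$-orbit. Moreover, $H$ vanishes at every nilpotent point of $S_1$ whose partition does not dominate $\nu$.
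\end{claim}

\begin{proof}
The projection $H^{-1}(1)\to S_2$ preserves adjoint orbits and $\overline{O_2}\cap S_2=\{f_2\}$. This gives the first assertion. If the partition of an orbit $O$ does not dominate $\nu$, then $\overline O$ misses $S_2$, so $H-1$ has no zero on $\overline O\cap S_1$. It is then constant along each Kazhdan orbit in this cone, and these orbits tend to $f_1$.
\end{proof}

Adding the same parts to two partitions does not affect dominance, so we display only the rows which change. We split the argument into three steps.

\medskip\noindent\emph{Step 1: cases \textup{(b)}, \textup{(c)}, \textup{(d)} with $k\geqslant1$, and \textup{(e)} with $k\geqslant2$.}
In case (b) the leaf $\{f_1\}$ is rigid in $\overline{O_2}\cap S_1$. By Proposition \ref{prop:rigid}, $H$ vanishes on this surface, which contradicts Claim \ref{claim:H}. In the other cases consider the following orbits.
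$$\begin{array}{llll}
&O'&O''&\text{singularity}\\ \hline
\text{(c)}&(b,a+2,a-2)&(b+2,a,a-2)&\mathrm D_{k+2}\\
\text{(d)}&(b+2,b-2,a)&(b+2,b,a-2)&\mathrm D_{k+2}\\
\text{(e)}&(b+2,b-2,a+2,a-2)&(b+2,b,a,a-2)&\mathrm D_{k+1}
\end{array}$$
Each pair $O'<O''$ is of the form (b). We have $O_1\leqslant O'$ and $O_2\leqslant O''$, and the partition of $O'$ does not dominate $\nu$. So $H$ vanishes on $O'\cap S_1$ but not on $X\defeq\overline{O''}\cap S_1$. To contradict Proposition \ref{prop:rigid}, we check its two hypotheses.

Erase from $O_1<O''$ the unchanged rows of length at least $b+2$ and the first $a-2$ columns. Then $O''$ becomes a symplectic orbit with no two consecutive rows of different odd lengths. So $X$ is normal at $f_1$. Being a cone, it is irreducible.

A component of $O'\cap S_1$ is rigid unless the singularity is $\mathrm D_3=\mathrm A_3$. In that case, construct $f'\in O'\cap S_1$ by moving $f_1$ in the slice separately on each displayed pair of equal blocks, so that $(c,c)$ becomes $(c+2,c-2)$. Let $J$ be the element $J_c$ of one such pair. The involution $\sigma=\exp(\pi iJ)$ fixes $f'$, and it separates the two equal blocks of $f'$ which change in $O''$. By Lemma \ref{lem:monodromy}, the loop $\Ad(\exp\pi i\theta J)f'$ in $O'\cap S_1$ has nontrivial monodromy. So the component of $f'$ is rigid.

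\medskip
In the two remaining steps, let $V'$ be the sum of the displayed blocks and let $\g'$ be its orthogonal or symplectic algebra. We view the slice of $\g'$ inside $S_1$ by keeping $f_1$ unchanged on the other blocks. Let $\Sigma$ be the component of $\overline{O_2}\cap S_1$ which meets $H^{-1}(1)$. By Lemma \ref{lem:klein} and Claim \ref{claim:H}, $H|_\Sigma$ is a nonzero multiple of $P^N$. Hence $\mathrm dH$ is nonzero on the Zariski tangent space $T\Sigma$ at $f_1$. If $N\geqslant3$, it is a multiple of $\mathrm du$ or of $\mathrm dv$.

\medskip\noindent\emph{Step 2: cases \textup{(c)} and \textup{(d)} with $k=0$.}
The slice of $\g'$ at $(a,a,a)$ contains two surfaces of type $\mathrm A_1$. They belong to the incomparable partitions $(a+2,a-1,a-1)$ and $(a+1,a+1,a-2)$. One of them is $\Sigma$, and $H$ vanishes on the other. It suffices to show that they have the same tangent space at $f_1$.

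The centralizer of the triple in $\g'$ is $\fso_3$. It acts nontrivially on both surfaces, since all multiplicities in the partition of a fixed point are divisible by $3$. So its three Hamiltonians, the linear coordinates on $\fso_3\subset(\g')^{e_1}$, are linearly independent on each surface. They have the least positive Kazhdan degree, so they stay independent in the cotangent space. Each tangent space is graded and three-dimensional, hence equal to $\fso_3$.

\medskip\noindent\emph{Step 3: case \textup{(e)} with $k=1$.}
Here $b=a+2$. Let $T$ be the torus generated by $J_b$ and $J_a$. For each of the four weights $(\pm1,\pm1)$ of $T$, there is a unique line in $(\g')^{e_1}$ of this weight and of $h_1$-weight $2$. Each of the two Levi subalgebras $\mathfrak{gl}(V_b^+\oplus V_a^\pm)$ contains two of these lines, of opposite weights.

If $\xi\neq0$ lies on such a line, then $f_1+\xi$ has type $(b+1,a-1)$ in the Levi subalgebra. Indeed, it is homogeneous of degree $-2$ for a grading with only $b+1$ nonzero components, and its type is larger than $(b,a)$ because it lies in the slice. The slices from $(b,a)$ to $(b+1,a-1)$ in the two Levi subalgebras are distinct surfaces. They are therefore the two components $\mathrm A_3$ of the table. So $T\Sigma$ contains two of our lines, and they are its $u$- and $v$-axes. After changing the signs of $J_a$ and $J_b$, we may assume that $\mathrm dH$ is nonzero on the line $L$ of weight $(-1,-1)$.

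Set $q\defeq h_1+2J_b+2J_a$, and let $Z$ be the set of elements of $q$-degree $-2$ in the slice of $\g'$. It is $f_1$ plus the sum of three lines of $h_1$-weight $2$, with $T$-weights $(-2,0)$, $(-1,-1)$ and $(0,-2)$. Let $x,y,z$ be the corresponding coordinates, so that the $y$-axis is $f_1+L$. The eigenspaces $V'(j)$ of $q$ vanish for $|j|>b+1$. They have dimension $1$ for $|j|=b+1$ and dimension $2$ for $|j|=b-1$. For $\xi\in Z$, define
$$\delta(\xi)\defeq\det\big(\xi^{b-1}\colon V'(b-1)\to V'(1-b)\big).$$
If the two longest graded Jordan strings of $\xi$ have total length at least $2b+2$, then both contain the degrees $b-1$ and $1-b$, so $\delta(\xi)\neq0$. By Claim \ref{claim:H}, $H$ therefore vanishes on $\{\delta=0\}$.

This set is $T$-stable, so each weight component of $H|_Z$ vanishes on it. One of these components is a nonzero multiple of $y$. Hence $\delta$ is a constant times a power of $y$. The exponent is positive because $\delta(f_1)=0$. So $\delta$ vanishes at the point $(1,0,1)$.

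At this point, the argument used above for $f_1+\xi$ shows that each pair $(c,c)$ has become $(c+2,c-2)$. The point thus has type $(b+2,b,a,a-2)$, which implies $\delta\neq0$. This contradiction proves Theorem \ref{thm:BCD}. \qed

\section{The Skryabin equivalence}

In this section, we extend the equivalence of \cite[Main Theorem 4]{GJ1} to all the reductions constructed above. The argument follows \cite[Section 6]{GG}, with Lemma \ref{lem:free} in place of filtrations.

\subsection{Equivalence of categories}

\begin{theorem}\label{thm:skryabin}
Assume that quantum reduction by stages holds for $O_1\leqslant O_2$; for instance, let this be any pair in type A. Then the functors
$$V\longmapsto V^{\m_0},\qquad W\longmapsto Q_0\otimes_{\Univ(\g,f_2)}W$$
are inverse equivalences between the category of $\Univ(\g,f_1)$-modules on which $\m_0$ acts locally nilpotently and the category of $\Univ(\g,f_2)$-modules.
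\end{theorem}

\begin{proof}
Set $R\defeq\Univ(\g,f_2)$. The adjoint action of $\m_0$ on $Q_0$ is left multiplication. By Lemma \ref{lem:free}, $Q_0\otimes_RW\cong\C[M_0]\otimes W$ is an injective $M_0$-module whose invariants are $W$. So the natural map $Q_0\otimes_RV^{\m_0}\to V$ is bijective on invariants. Its kernel has no invariants and is zero. Its image is then a direct summand of the $M_0$-module $V$, and a complement has no invariants either. The map is therefore bijective.
\end{proof}

\end{document}
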